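\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Liouville theorems for anisotropic stable operators]
{Liouville theorems up to the Sobolev exponent for anisotropic stable operators}
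\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study the equation $Lu=u^p$ and the Lane--Emden system $Lu=v^p$, $Lv=u^q$ in $\R^N$, where $L$ is a symmetric stable operator of order $2s$. For subcritical integer exponents, we show that there is no bounded positive solution, however anisotropic or singular $L$ may be. The proof lifts a solution to a Gaussian field on a tree. We reach the same conclusion for all subcritical real exponents $p,q\geq1$ when the heat kernel is symmetric decreasing in enough directions. This gives the Gidas--Spruck theorem for bounded solutions of $\sum_i(-\partial_i^2)^su=u^p$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Gidas and Spruck \cite{GS} asserts that \textit{a nonnegative solution of $-\Delta u=u^p$ in $\R^N$ is zero if $1<p<\frac{N+2}{N-2}$}. For the fractional Laplacian the same holds below $\frac{N+2s}{N-2s}$, by the Kelvin transform and moving planes, see e.g.\ \cite{CLL}. The version for systems, known as the Lane--Emden conjecture, was recently proved for the Laplacian in \cite{OAI}, and then for the fractional Laplacian by Mei and Wei (see the account in \cite{LW}, and also \cite{LLZ}).

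In the linear theory, rotation invariance is not needed. Fall's theorem \cite{Fall} that entire $s$-harmonic functions are affine has counterparts for anisotropic stable operators and for more general L\'evy operators \cite{FW,RS,GK}. The nonlinear theory has not followed. An anisotropic stable operator has in general no Kelvin transform and no plane of symmetry. The nonexistence results known to us for such operators stop at the Serrin exponent $\frac{N}{N-2s}$, where they hold even for supersolutions \cite{BDG,KL}. Our purpose is to reach the Sobolev exponent.

Let $s\in(0,1)$, and let $\mu$ be a finite even measure on $\Sp$ which is not concentrated on a hyperplane. By a \textit{stable operator} we mean
\begin{equation}\label{eq:L}
\begin{gathered}
L\vp(x)=\frac12\int_{\R^N}\big(2\vp(x)-\vp(x+z)-\vp(x-z)\big)\,\nu(dz),\\
\nu(dz)=\frac{dr}{r^{1+2s}}\,\mu(d\theta),\qquad z=r\theta .
\end{gathered}
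\end{equation}
We consider the system
\begin{equation}\label{eq:sys}
Lu=v^p,\qquad Lv=u^q\qquad\textrm{in }\calD'(\R^N)
\end{equation}
in the subcritical range
\begin{equation}\label{eq:sub}
p,q\geq1,\qquad \frac{N}{p+1}+\frac{N}{q+1}>N-2s.
\end{equation}
The equation $Lu=u^p$ is the case $p=q$, $u=v$, in which \eqref{eq:sub} reads $(N-2s)p<N+2s$. This bound is optimal already for the fractional Laplacian, since a multiple of $(1+|x|^2)^{s-N/2}$ solves the critical equation.

\begin{theorem}\label{th:int}
Let $L$ be any stable operator, and let $p,q$ be integers satisfying \eqref{eq:sub}. Then the only bounded nonnegative solution of \eqref{eq:sys} is $u=v=0$.
\end{theorem}

For instance, if $N<6s$, then $Lu=u^2$ has no bounded positive solution for any stable operator $L$. The Serrin exponent covers only $N\leq4s$.

For real exponents we need a condition on the heat kernel $h_t$ of $L$. A function $F$ is \textit{symmetric decreasing along} a unit vector $e$ if, for each $x'\perp e$, the function $\sigma\mapsto F(x'+\sigma e)$ is even and is nonincreasing for $\sigma>0$.

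\begin{theorem}\label{th:real}
Suppose that, after a linear change of variables, $h_1$ is symmetric decreasing along unit vectors $e_1,\dots,e_n$ such that $\sum_j c_j\,e_j\otimes e_j=\Id$ for some $c_j>0$. Let $p,q$ be real numbers satisfying \eqref{eq:sub}. Then the only bounded nonnegative solution of \eqref{eq:sys} is $u=v=0$.
\end{theorem}

Both theorems follow from a one-sided Pohozaev inequality, which holds with no decay assumption. Let $E(R)$ be the supremum of the integrals of $u^{q+1}+v^{p+1}$ over balls of radius $R$, and let $\phi$ be a Gaussian weight of width $R$. We show that, as $R\to\infty$,
\begin{equation}\label{eq:key}
N\int_{\R^N}\phi\Big(\frac{u^{q+1}}{q+1}+\frac{v^{p+1}}{p+1}\Big)dx\leq(N-2s)\int_{\R^N}\phi\,u^{q+1}\,dx+o(E(R)).
\end{equation}

The proof of \eqref{eq:key} for integer exponents is the main new argument. We read \eqref{eq:sys} as the consistency equation for a random field on a tree, as in \cite{Za}. Symmetric stable laws are mixtures of Gaussians (see e.g.\ \cite{Ka}), so this field is a Gaussian free field with random conductances, a device familiar from \cite{BK}. Here the conductances are matrices. The left side of \eqref{eq:key} then comes from Foster's identity \cite{Fo}, in the form that the wired spanning forest has mean degree two \cite{BLPS}. That identity holds for all conductances, and this is why the anisotropy does not matter.

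For Theorem \ref{th:real} we use instead the attraction between intervals that underlies continuous Steiner symmetrization \cite{Br,CHVY}. As we understand it, a localized virial identity and an inequality for pairs of intervals are also the mechanism of \cite{OAI}, and we claim no priority for that idea. What we add is a localization that needs no pointwise bound on the Green function.

Theorem \ref{th:real} covers the usual examples of anisotropic operators.

\begin{corollary}\label{cor:ex}
The conclusion of Theorem \ref{th:real} holds, for all $N\geq1$ and $s\in(0,1)$, in the following cases.
\begin{enumerate}
\item[(i)] $L=\sum_{i=1}^N(-\partial_i^2)^s$. More generally, the symbol of $L$ is a finite sum $\sum_l(\xi\cdot D_l\xi)^s$ with diagonal matrices $D_l\geq0$ and $\sum_lD_l>0$.
\item[(ii)] $\nu=\|z\|^{-N-2s}dz$, where the norm is invariant under all changes of sign of the coordinates, or under an irreducible finite reflection group.
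\end{enumerate}
\end{corollary}

If $\mu$ has a bounded density, we can work in the space $\calL^1_s=L^1(\R^N,(1+|x|)^{-N-2s}dx)$ used in \cite{Fall}.

\begin{corollary}\label{cor:unb}
Suppose that $\mu$ has a bounded density and $pq>1$. Then Theorems \ref{th:int} and \ref{th:real} hold for all continuous nonnegative solutions $u,v\in\calL^1_s$.
\end{corollary}

The two theorems are also stable under perturbation.

\begin{corollary}\label{cor:open}
Fix $N$ and $s$, and let $(\mu,p,q)$, with $pq>1$, be as in Theorem \ref{th:int} or Theorem \ref{th:real}. Then the conclusion holds for all $(\mu',p',q')$ with $p',q'\geq1$ in a neighborhood of $(\mu,p,q)$, the measures carrying the weak topology.
\end{corollary}

We do not settle the case of an arbitrary stable operator together with arbitrary real exponents, see Remark \ref{rem:open}.

Section \ref{s:prem} contains the Gaussian representation of the Green function and the integral form of \eqref{eq:sys}. The inequality \eqref{eq:key}, the two theorems and the corollaries are proved in Section \ref{s:proofs}.

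\section{Preliminaries}\label{s:prem}

The symbol of $L$ is $\Psi(\xi)=c_s\int|\xi\cdot\theta|^{2s}\mu(d\theta)$. It is comparable to $|\xi|^{2s}$, and $\widehat{h_t}=e^{-t\Psi}$. The operator $L$ is bounded from $W^{2,1}(\R^N)$ to $L^1(\R^N)$. For bounded $w$ and $F$, the equation $Lw=F$ means that $\int w\,L\vp=\int F\vp$ for all $\vp\in C_c^\infty(\R^N)$. By density, this then holds for all $\vp\in W^{2,1}(\R^N)$.

We write $\gamma_\Sigma$ for the centered Gaussian density with covariance matrix $\Sigma$. The next lemma is classical.

\begin{lemma}\label{lem:mix}
There is a random positive definite matrix $S$ such that
$$
h_t=\Ex\,\gamma_{t^{1/s}S},\qquad \Ex\|S\|^{s/2}<\infty,\qquad \Ex\|S^{-1}\|^{n}<\infty\quad\textrm{for all }n\geq 1.
$$
\end{lemma}

\begin{proof}
Let $(r_i,\theta_i)$ be a Poisson process on $(0,\infty)\times\Sp$ with intensity $b\,r^{-1-s}dr\,\mu(d\theta)$, and put $S=\sum_ir_i\,\theta_i\otimes\theta_i$. The trace of $S$ is a positive $s$-stable variable, so it has a moment of order $s/2$. For a suitable $b>0$,
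$$
\Ex\,e^{-\xi\cdot S\xi/2}=\exp\Big(-b\iint\big(1-e^{-r(\xi\cdot\theta)^2/2}\big)\frac{dr}{r^{1+s}}\,\mu(d\theta)\Big)=e^{-\Psi(\xi)}.
$$
There are disjoint sets $U_1,\dots,U_N\subset\Sp$ of positive $\mu$-measure such that $\sum_j\omega_j\otimes\omega_j\geq c\,\Id$ whenever $\omega_j\in U_j$. If each $U_j$ contains some $\theta_i$ with $r_i>\e$, then $S\geq c\,\e\,\Id$. This event fails with probability at most $N\exp(-c'\e^{-s})$, which gives the moments of $\|S^{-1}\|$. The formula for $h_t$ follows by comparing Fourier transforms.
\end{proof}

In particular $h_t$ is smooth and positive, and all its derivatives are bounded and integrable. Let $m$ be the image of $dt\otimes\mathbb{P}$ under $(t,S)\mapsto t^{1/s}S$. The Green function of $L$ is
$$
G(z)=\int_0^\infty h_t(z)\,dt=\int\gamma_\Sigma(z)\,m(d\Sigma).
$$
Since $h_t(z)\sim h_1(0)t^{-N/2s}$ as $t\to\infty$, we have $G\equiv\infty$ if $N\leq2s$. If $N>2s$, then $G$ is locally integrable with Fourier transform $1/\Psi$, although it may be infinite along some rays. For $\Sigma=t^{1/s}S$ we have
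$$
2s\,t\,\partial_t\gamma_\Sigma(z)=(z\cdot\Sigma^{-1}z-N)\,\gamma_\Sigma(z).
$$
We integrate by parts in $t$ and then take the expectation. For $N>2s$ and $z\neq0$ this gives
\begin{equation}\label{eq:vir}
\int_0^\infty-z\cdot\nabla h_t(z)\,dt=\int z\cdot\Sigma^{-1}z\;\gamma_\Sigma(z)\,m(d\Sigma)=(N-2s)\,G(z).
\end{equation}

\begin{lemma}\label{lem:rep}
Let $p,q\geq1$, and let $(u,v)\neq(0,0)$ be a bounded nonnegative solution of \eqref{eq:sys}. Then $N>2s$, the functions $u,v$ have continuous positive representatives, and everywhere in $\R^N$
$$
u=G\star v^p,\qquad v=G\star u^q,\qquad h_t\star u\leq Ct^{-1/q},\qquad h_t\star v\leq Ct^{-1/p}.
$$
\end{lemma}

\begin{proof}
Testing with $h_t(x-\cdot)$ gives $\partial_t(h_t\star u)=-h_t\star v^p$. So $h_t\star u$ is nonincreasing in $t$ and converges uniformly as $t\to0$. The limit is a continuous representative of $u$, and
\begin{equation}\label{eq:duh}
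u=h_t\star u+\int_0^th_\tau\star v^p\,d\tau.
\end{equation}
The same holds with $(u,p)$ and $(v,q)$ exchanged. By Jensen's inequality and the monotonicity in $t$, we get $t\,(h_t\star v)^p\leq u$ and $t\,(h_t\star u)^q\leq v$. Letting $t\to\infty$ in \eqref{eq:duh} yields the integral equations. If one of $u,v$ vanishes identically, so does the other. Hence both are positive, and $G\not\equiv\infty$.
\end{proof}

For the corollaries only, we use the following consequence of \cite[Theorem 1.1]{RS}. If $w\in L^\infty(\R^N)$ and $Lw=F$ in $\calD'(B_1)$, then
\begin{equation}\label{eq:RS}
\|w\|_{C^s(B_{1/2})}\leq C\big(\|w\|_{L^\infty(\R^N)}+\|F\|_{L^\infty(B_1)}\big).
\end{equation}
Here $C$ depends only on $N$, $s$, an upper bound for $\mu(\Sp)$ and a positive lower bound for $\min_{|\xi|=1}\Psi(\xi)$.

\section{Proof of the main results and their consequences}\label{s:proofs}

Until the end of the proof of Theorem \ref{th:real}, we assume \eqref{eq:sub} and suppose, for a contradiction, that $(u,v)$ is as in Lemma \ref{lem:rep}. Constants may depend on $L,p,q,u,v$. They do not depend on $R$, and they do not change when $(u,v)$ is translated. We put $f=u^q$ and $g=v^p$, and we introduce the measure
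$$
\Pi(dx,d\Sigma,dy)=f(x)\,\gamma_\Sigma(x-y)\,g(y)\;dx\,m(d\Sigma)\,dy .
$$
By Lemma \ref{lem:rep}, its marginals in $x$ and in $y$ are $u^{q+1}dx$ and $v^{p+1}dy$. For $R\geq1$ let
$$
E=E(R)=\sup_{a\in\R^N}\int_{B(a,R)}\big(u^{q+1}+v^{p+1}\big)\,dx .
$$
Then $0<E(1)\leq E(R)<\infty$. Our first lemma says that most of the mass of $\Pi$ lies on pairs $x,y$ which are close to each other on the scale $R$.

\begin{lemma}\label{lem:short}
There is $\kappa>0$ such that, for all $R,\rho\geq1$ and every ball $B$ of radius $R$,
\begin{align}
\int\big(1_B(x)+1_B(y)\big)\min\Big\{1,\frac{|x-y|}{R}\Big\}\,d\Pi&\leq CR^{-\kappa}E(R),\label{eq:a}\\
\int\big(1_B(x)+1_B(y)\big)\,1_{\{|x-y|+\|\Sigma\|+\|\Sigma^{-1}\|>\rho\}}\,d\Pi&\leq CR^N\rho^{-\kappa}.\label{eq:b}
\end{align}
\end{lemma}

\begin{proof}
Let $\vp\in C_c^\infty(\R^N)$. Suppose first that $w,F\geq0$ are smooth with bounded derivatives, and that $w=G\star F$ and $Lw=F$. Put
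$$
D=\iint\big(\vp(x)-\vp(x+z)\big)^2w(x)\,w(x+z)\,\nu(dz)\,dx.
$$
Expanding the square in the quadratic form of $L$ gives the usual identity $\langle\vp w,L(\vp w)\rangle=\int\vp^2wF+\frac12D$. By Plancherel's theorem,
$$
\langle\vp F,G\star(\vp F)\rangle\geq2\langle\vp F,\vp w\rangle-\langle\vp w,L(\vp w)\rangle=\int\vp^2wF-\frac12D .
$$
Therefore
\begin{multline*}
\iint\big(\vp(x)-\vp(y)\big)^2F(x)\,G(x-y)\,F(y)\,dx\,dy\\
=2\int\vp^2wF-2\langle\vp F,G\star(\vp F)\rangle\leq D.
\end{multline*}

Write $[w]^2=\sup_a\int_{B(a,R)}w^2$. Assume that $\vp$ is supported in a ball $B'$ of radius $3R$, and that $|\vp|+R|\nabla\vp|\leq C$. Then
$$
\big(\vp(x)-\vp(x+z)\big)^2\leq C\min\{1,|z|^2/R^2\}\big(1_{B'}(x)+1_{B'}(x+z)\big).
$$
The Cauchy--Schwarz inequality in $x$, for each fixed $z$, gives $D\leq CR^{-2s}[w]^2$.

We apply this to mollifications of $w=\lambda u+\lambda^{-1}v$ and $F=\lambda g+\lambda^{-1}f$, where $\lambda^2=[v]/[u]$. Note that $F(x)F(y)\geq f(x)g(y)$. Set $\vartheta=\frac1{p+1}+\frac1{q+1}\leq1$. By Fatou's lemma and H\"older's inequality,
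$$
\int\big(\vp(x)-\vp(y)\big)^2d\Pi\leq CR^{-2s}[u][v]\leq CR^{-2s+N(1-\vartheta)}E^\vartheta\leq CR^{-\delta}E .
$$
Here $\delta=2s-N(1-\vartheta)$ is positive by \eqref{eq:sub}.

We may assume that $B$ is centered at the origin. Let $0\leq\chi\leq1$ be a cutoff which equals $1$ on $B_2$ and is supported in $B_3$. The map $\Phi(x)=\chi(x)(1,x)\in\R^{N+1}$ satisfies $|\Phi(x)-\Phi(y)|\geq c\min\{1,|x-y|\}$ if one of $x,y$ lies in $B_1$. We take for $\vp$ the components of $\Phi(\cdot/R)$. The Cauchy--Schwarz inequality then gives \eqref{eq:a} for any $\kappa\leq\delta/2$.

For \eqref{eq:b} it suffices, by symmetry, to treat the term $1_B(x)$. We write $\Sigma=t^{1/s}S$ and split the integral at $t=T=\rho^{s/4}$. The part $t>T$ is at most
$$
\int_Bf\,(h_T\star u)\,dx\leq CR^NT^{-1/q}.
$$
For $t\leq T$ we bound $f$ and $g$ by constants, and use Markov's inequality with exponent $s/2$ together with Lemma \ref{lem:mix}. This part is at most
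$$
CR^N\rho^{-s/2}\int_0^T\big(t^{1/4}+t^{1/2}+t^{-1/2}\big)\,dt\leq CR^N\rho^{-s/8}.\qedhere
$$
\end{proof}

For each large $R$, we translate $(u,v)$ so that $\int_{B_R}(u^{q+1}+v^{p+1})\geq E/2$. We put
$$
\phi(x)=e^{-|x|^2/R^2},\qquad\widetilde\phi(x)=e^{-|x|/R}.
$$
Covering $\R^N$ by balls of radius $R$, we see that \eqref{eq:a} and \eqref{eq:b} hold with $\widetilde\phi$ in place of $1_B$. Moreover
$$
|\phi(x)-\phi(y)|\leq C\big(\widetilde\phi(x)+\widetilde\phi(y)\big)\min\{1,|x-y|/R\},
$$
and so
\begin{equation}\label{eq:move}
\int|\phi(x)-\phi(y)|\,d\Pi\leq CR^{-\kappa}E.
\end{equation}
It follows that $Q=\int\phi\,u^{q+1}$ and $\int\phi\,v^{p+1}$ differ by $o(E)$, and that both are comparable to $E$. If \eqref{eq:key} holds, we divide it by $Q$ and let $R\to\infty$. This gives $\frac N{p+1}+\frac N{q+1}\leq N-2s$, contrary to \eqref{eq:sub}. So in each of the two theorems it remains to prove \eqref{eq:key}.

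\bigskip
\noindent\textbf{Proof of Theorem \ref{th:int}.}

\noindent\textit{Step 1: a measure on a tree.}
Consider the infinite tree with two types of vertices, in which neighbors have different types. A vertex $i$ of the first type has degree $d_i=q+1$ and carries the function $w_i=u$. A vertex of the second type has degree $d_i=p+1$ and carries $w_i=v$. By Lemma \ref{lem:rep},
\begin{equation}\label{eq:tree}
w_i=G\star w_j^{\,d_j-1}\qquad\textrm{for every edge }ij.
\end{equation}
For a finite subtree $\calT$, attach a point $X_i\in\R^N$ to each vertex and a positive definite matrix $\Sigma_{ij}=\Sigma_{ji}$ to each edge. Consider the $\sigma$-finite measure
\begin{equation}\label{eq:gibbs}
\prod_{\textrm{edges }ij}\gamma_{\Sigma_{ij}}(X_i-X_j)\,m(d\Sigma_{ij})\prod_{\textrm{vertices }i}w_i(X_i)^{\,d_i-\deg_\calT(i)}\,dX_i .
\end{equation}
By \eqref{eq:tree}, integrating out a leaf and its edge gives the measure of the smaller tree. Hence the integral of a function of finitely many variables does not depend on $\calT$, and we denote it by $\bE$. It is invariant under the automorphisms of the tree which preserve the types. The marginal of each $X_i$ is $w_i^{d_i}dx$, and the marginal of each edge is $\Pi$. Summing \eqref{eq:move} along a path, we get
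\begin{equation}\label{eq:path}
\bE\,|\phi(X_i)-\phi(X_j)|\leq C\dist(i,j)\,R^{-\kappa}E .
\end{equation}

For neighbors $i,j$ and $k\geq1$, define positive definite matrices by
$$
C^0_{ij}=\Sigma_{ij}^{-1},\qquad C^k_{ij}=\Big(\Sigma_{ij}+\Big(\sum_{l\sim j,\ l\neq i}C^{k-1}_{jl}\Big)^{-1}\Big)^{-1},
$$
and let $M_i^k=\sum_{j\sim i}C^k_{ij}$ for $k\geq0$. Thus $C^k_{ij}$ is the effective conductance from $i$, through $j$, to the vertices at distance $k+1$ from $i$. By induction, $C^k_{ij}\leq C^{k-1}_{ij}$. Therefore the numbers
$$
T^k_{ij}=\tr\big(C^k_{ij}(M_i^{k-1})^{-1}\big),\qquad \Delta_i^k=N-\tr\big(M_i^k(M_i^{k-1})^{-1}\big)
$$
lie in $[0,N]$, and $\sum_{j\sim i}T^k_{ij}=N-\Delta^k_i$. The automorphisms fixing $i$ permute its neighbors transitively. Hence
\begin{equation}\label{eq:exch}
\bE\big[\phi(X_i)\,T^k_{ij}\big]=\frac1{d_i}\,\bE\big[\phi(X_i)(N-\Delta^k_i)\big].
\end{equation}

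\smallskip
\noindent\textit{Step 2: a Gaussian lower bound.}
Fix an edge $oo'$ with $w_o=u$, and write $\Sigma=\Sigma_{oo'}$ and $Z=X_o-X_{o'}$. Let $k\geq1$, and let $\calT$ consist of the vertices at distance at most $k$ from $\{o,o'\}$. In \eqref{eq:gibbs}, the exponent of $w_i$ vanishes unless $i$ is a leaf. So, once all the matrices and the positions of the leaves are fixed, the remaining positions are jointly Gaussian.

Integrating $\exp\big(-\frac12(x-y)\cdot\Sigma'^{-1}(x-y)-\frac12y\cdot Hy+b\cdot y\big)$ in $y$ gives a Gaussian function of $x$ with precision matrix $(\Sigma'+H^{-1})^{-1}$. We apply this repeatedly, starting next to the leaves. It follows that the pair $(X_o,X_{o'})$ has a Gaussian conditional law whose precision is the quadratic form
$$
x\cdot Hx+y\cdot H'y+(x-y)\cdot\Sigma^{-1}(x-y),
$$
where
$$
H=\sum_{j\sim o,\ j\neq o'}C^{k-1}_{oj},\qquad H'=\sum_{j\sim o',\ j\neq o}C^{k-1}_{o'j}.
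$$
One more integration shows that the conditional covariances are $\Cov X_o=(H+C^k_{oo'})^{-1}$ and $\Cov X_{o'}=(H'+C^k_{o'o})^{-1}$. The precision and the covariance of the pair are inverse matrices, so
$$
\tr(H\Cov X_o)+\tr(H'\Cov X_{o'})+\tr(\Sigma^{-1}\Cov Z)=2N.
$$
We have $H+C^k_{oo'}\leq M_o^{k-1}$ and $H'+C^k_{o'o}\leq M_{o'}^{k-1}$. Therefore
\begin{align*}
\tr(\Sigma^{-1}\Cov Z)&=\tr\big(C^k_{oo'}(H+C^k_{oo'})^{-1}\big)+\tr\big(C^k_{o'o}(H'+C^k_{o'o})^{-1}\big)\\
&\geq T^k_{oo'}+T^k_{o'o}.
\end{align*}
The conditional mean of $Z\cdot\Sigma^{-1}Z$ is at least $\tr(\Sigma^{-1}\Cov Z)$. Let $\ell$ be a leaf of $\calT$, so that $\phi(X_\ell)$ is fixed by the conditioning. Then
$$
(N-2s)\,\bE\,\phi(X_\ell)=\bE\big[\phi(X_\ell)\,Z\cdot\Sigma^{-1}Z\big]\geq\bE\big[\phi(X_\ell)\big(T^k_{oo'}+T^k_{o'o}\big)\big].
$$
The equality here is \eqref{eq:vir}, applied to the integration in $\Sigma$. By \eqref{eq:path} we can move the weight from $\ell$ to $o$ and to $o'$. Using \eqref{eq:exch}, we arrive at
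\begin{equation}\label{eq:foster}
(N-2s)\,Q\geq\sum_{i\in\{o,o'\}}\frac1{d_i}\,\bE\big[\phi(X_i)(N-\Delta_i^k)\big]-Ck\,R^{-\kappa}E.
\end{equation}

\smallskip
\noindent\textit{Step 3: averaging over the depth.}
Let $K=\lceil(\log R)^2\rceil$ and $\overline\Delta_i=\frac1K\sum_{k=1}^K\Delta^k_i$. The eigenvalues $\lambda$ of $M_i^k(M_i^{k-1})^{-1}$ lie in $(0,1]$, and $1-\lambda\leq-\log\lambda$. So $\Delta_i^k\leq\log\det M_i^{k-1}-\log\det M_i^k$, and
$$
\overline\Delta_i\leq\min\Big\{N,\ \frac1K\log\frac{\det M_i^0}{\det M_i^K}\Big\}.
$$

Put $\rho=R^{(N+1)/\kappa}$. Call an edge \textit{bad} if its matrix $\Sigma'$ satisfies $\|\Sigma'\|+\|\Sigma'^{-1}\|>\rho$. Fix a path with $K+1$ edges that starts at $i$. Suppose that no edge of this path and no edge at $i$ is bad. Then $M_i^0\leq d_i\rho\,\Id$. Also $M_i^K\geq((K+1)\rho)^{-1}\Id$, because $(C^k_{jl})^{-1}\leq\Sigma_{jl}+(C^{k-1}_{ll'})^{-1}$ for consecutive vertices $j,l,l'$ of the path. In this case $\overline\Delta_i\leq C/\log R$.

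For each of these $K+d_i$ edges, we move the weight from $i$ to an endpoint of the edge by \eqref{eq:path}, and then apply \eqref{eq:b}. The integral of $\phi(X_i)$ over the set where that edge is bad is thus at most $CKR^{-\kappa}E+CR^{-1}$. Since $E\geq E(1)>0$, we conclude that
$$
\bE\big[\phi(X_i)\,\overline\Delta_i\big]\leq\frac{CE}{\log R}+CK^2R^{-\kappa}E+CKR^{-1}=o(E).
$$
Averaging \eqref{eq:foster} over $k=1,\dots,K$ now gives \eqref{eq:key}. \hfill$\square$

\bigskip

The proof of Theorem \ref{th:real} rests on an inequality on the line. Let $\omega(\sigma)=e^{-\sigma^2/R^2}$ and $\Omega(\sigma)=\int_{-\infty}^\sigma\omega$, for $\sigma\in[-\infty,\infty]$. For an open interval $I=(a,b)\neq\R$, let $c_I\in[-\infty,\infty]$ be its midpoint, and set
$$
\beta_I=\big(\Omega(c_I)-\Omega(a)\big)\delta_a+\big(\Omega(b)-\Omega(c_I)\big)\delta_b .
$$
An infinite endpoint carries no mass, and the total mass of $\beta_I$ is $\int_I\omega$. We also set $\beta_\R=0$.

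Let $\eta\geq0$ be an even, integrable $C^1$ function which is nonincreasing on $(0,\infty)$. For open intervals $I,J$, define
\begin{align*}
\calA(I,J)&=\int_I\omega\,(\eta\star1_J)\,d\sigma-\int\eta\star1_J\,d\beta_I,\\
\calB(I,J)&=-\int_I\int_J\big(\Omega(\sigma)-\Omega(\sigma')\big)\,\eta'(\sigma-\sigma')\,d\sigma'd\sigma ,
\end{align*}
with the one exception $\calA(\R,\R)=\frac12\int\omega\int\eta$. The integrand of $\calB$ has a constant sign, and $\calB(I,J)=\calB(J,I)\geq0$.

\begin{lemma}\label{lem:int}
For all open intervals $I$ and $J$,
$$
\calA(I,J)\leq\int_I\omega\,(\eta\star1_J)\,d\sigma,\qquad\calA(I,J)+\calA(J,I)\leq\calB(I,J).
$$
\end{lemma}

\begin{proof}
The first inequality is clear. If $I=\R$, integration by parts gives $\calB(\R,J)=\int\omega\,(\eta\star1_J)$. Moreover $\calA(J,\R)=0$ for $J\neq\R$. So the second inequality is an equality when $I$ or $J$ is $\R$.

Let $I,J\neq\R$. The function $\Omega-\Omega(c_I)$ is integrable on $I$, and an integration by parts shows that
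$$
\calA(I,J)=-\int_I\int_J\big(\Omega(\sigma)-\Omega(c_I)\big)\,\eta'(\sigma-\sigma')\,d\sigma'd\sigma .
$$
Since $\eta'$ is odd, we get equality again when $c_I=c_J$. Otherwise we may assume that $c_I>c_J$, and then
$$
\calA(I,J)+\calA(J,I)-\calB(I,J)=\big(\Omega(c_I)-\Omega(c_J)\big)\int_\R\eta'(r)\,\Theta(r)\,dr ,
$$
where $\Theta(r)=|I\cap(J+r)|$. The integral converges because $\Theta(r)\leq C+|r|$. If both intervals are bounded, $\Theta$ is symmetric decreasing about the point $c_I-c_J>0$. If not, $\Theta$ is nondecreasing. In both cases $\Theta(r)\geq\Theta(-r)$ for $r>0$, so the integral is nonpositive.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:real}.}
A linear change of variables takes stable operators to stable operators, so we may assume that it has been made. Fix $e\in\{e_1,\dots,e_n\}$. Write $x=x'+\sigma e$ and $y=y'+\sigma'e$ with $x',y'\perp e$. Then $\phi(x)=\psi(x')\,\omega(\sigma)$, where $\psi(x')=e^{-|x'|^2/R^2}$.

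For levels $\tau,\tau'>0$, let $I$ run over the components of $\{\sigma:f(x'+\sigma e)>\tau\}$, and let $J$ run over those of $\{\sigma':g(y'+\sigma'e)>\tau'\}$. We use Lemma \ref{lem:int} with $\eta(r)=h_t(x'-y'+re)$, which is integrable by Lemma \ref{lem:mix}. Let $\mathfrak S$ denote summation over $I,J$, followed by integration in $t,x',y',\tau,\tau'$. We claim that
\begin{equation}\label{eq:layer}
\int\phi\,\frac{u^{q+1}}{q+1}\,dx\leq\mathfrak S\big[\psi(x')\calA(I,J)\big].
\end{equation}

To see this, fix $x'$, $\tau$ and $I$, and carry out the other sums and integrals in $\calA(I,J)$. Suppose that $I\neq\R$. We have $u=G\star g$, and $u=\tau^{1/q}$ at the finite endpoints of $I$. So the result is
$$
\int_I\omega\,u\,d\sigma-\int u\,d\beta_I=\int_I\omega\,(u-\tau^{1/q})\,d\sigma .
$$
Now let $u_0,f_0,g_0$ be the infima of $u,f,g$ along the lines parallel to $e$. The case $I=\R$ occurs for $\tau<f_0(x')$ and not for $\tau>f_0(x')$. In this case the result is $\int_\R\omega\,(u-\frac12G\star g_0)\,d\sigma$. The function $G\star g_0$ is constant along the line and is at most $u$, hence at most $u_0$. Since $\frac12\leq\frac q{q+1}$, we obtain
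$$
\int_0^{f_0}\Big(u-\frac12\,G\star g_0\Big)d\tau\geq f_0u-\frac q{q+1}f_0u_0=\int_0^{f_0}(u-\tau^{1/q})\,d\tau.
$$
Finally $\int_0^f(u-\tau^{1/q})\,d\tau=\frac{u^{q+1}}{q+1}$, and \eqref{eq:layer} follows. All the sums converge absolutely: each of the two terms of $\calA$ is nonnegative and contributes at most $Q$. In the same way,
\begin{equation}\label{eq:layer2}
\int\phi\,\frac{v^{p+1}}{p+1}\,dy\leq\mathfrak S\big[\psi(y')\calA(J,I)\big].
\end{equation}

We add \eqref{eq:layer} and \eqref{eq:layer2}. For the common weight $\min\{\psi(x'),\psi(y')\}$ we use the second inequality of Lemma \ref{lem:int}, and for the excess weights we use the first. The excess weights contribute at most
$$
\int\Big[\big(\psi(x')-\psi(y')\big)_+\,\omega(\sigma)+\big(\psi(y')-\psi(x')\big)_+\,\omega(\sigma')\Big]d\Pi .
$$
The integrand is bounded by $C(\widetilde\phi(x)+\widetilde\phi(y))\min\{1,|x-y|/R\}$, so this is $o(E)$ by \eqref{eq:a}. Let $\overline\omega$ be the mean of $\omega$ between $\sigma$ and $\sigma'$, and put
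$$
G_e(z)=\int_0^\infty-(z\cdot e)\,\partial_eh_t(z)\,dt\geq0 .
$$
We have shown that
\begin{multline}\label{eq:dir}
\int\phi\Big(\frac{u^{q+1}}{q+1}+\frac{v^{p+1}}{p+1}\Big)dx\\
\leq\iint\psi(x')\,\overline\omega\;f(x)\,G_e(x-y)\,g(y)\,dx\,dy+o(E).
\end{multline}
By \eqref{eq:vir}, $\sum_jc_jG_{e_j}=(N-2s)G$. In particular $G_e\leq CG$.

We next replace $\psi(x')\overline\omega$ by $\phi(x)$ in \eqref{eq:dir}. For this we check that
\begin{equation}\label{eq:err}
\int\psi(x')\big(\overline\omega-\omega(\sigma)\big)_+\,d\Pi=o(E).
\end{equation}
If $|x-y|\leq R$ or $|\sigma-\sigma'|\leq|\sigma|/2$, the integrand is at most $C\widetilde\phi(x)\min\{1,|x-y|/R\}$, and \eqref{eq:a} applies. Split the remaining set into the pieces $lR\leq|\sigma|<(l+1)R$, for $l=0,1,2,\dots$. On the $l$-th piece, $\overline\omega\leq C/(l+1)$ and $|x-y|\geq(l+1)R/4$. We cover this slab by balls of radius $R$ and use the decay of $\psi$. By \eqref{eq:a} and \eqref{eq:b}, the remaining set contributes at most
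$$
\sum_{l\geq0}\frac C{l+1}\min\big\{R^{-\kappa}E,\ R^N(l+1)^{-\kappa}\big\}\leq CR^{-\kappa}E\log R+CR^{-1}.
$$
Here we have split the sum at $l=R^{(N+1)/\kappa}$. This proves \eqref{eq:err}.

Finally, we multiply \eqref{eq:dir} for $e=e_j$ by $c_j$ and sum over $j$. Since $\sum_jc_j=N$, the result is \eqref{eq:key}. \hfill$\square$

\begin{remark}\label{rem:open}
It is natural to ask whether Theorem \ref{th:int} holds for all real exponents satisfying \eqref{eq:sub}. Our proof uses $p+1$ and $q+1$ as the degrees of a tree, and we do not know how to avoid this. A similar difference between integer and non-integer powers of sums of anisotropic Gaussians appears in the heat flow method of \cite{BCT}. We also do not know whether boundedness can be dropped when $\mu$ is singular.
\end{remark}

\noindent\textbf{Proof of Corollary \ref{cor:ex}.}
In case (i), $h_1$ is a mixture of centered Gaussians with covariance $\sum_lr_lD_l$, where the $r_l$ are independent positive $s$-stable variables. These matrices are diagonal, so $h_1$ is symmetric decreasing along each coordinate vector.

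In case (ii), let $e$ be a unit normal of one of the reflections. By convexity of the norm, $K_n(z)=\min\{n,\|z\|^{-N-2s}\}$ is symmetric decreasing along $e$. This property is preserved by convolution, because on the line a convolution of symmetric decreasing functions is symmetric decreasing. It therefore holds for
$$
e^{-\|K_n\|_{L^1}}\sum_{j\geq0}\frac1{j!}\,\gamma_{\e\Id}\star K_n^{\star j}.
$$
By Fourier inversion, these functions converge pointwise to $h_1$ as $n\to\infty$ and then $\e\to0$. The normals satisfy the condition $\sum_j c_j\,e_j\otimes e_j=\Id$. This is clear for the coordinate vectors, and it follows from Schur's lemma for an irreducible reflection group. \hfill$\square$

\bigskip

For the last two corollaries we use scaling. When $pq>1$, put
$$
\alpha=\frac{2s(p+1)}{pq-1},\qquad\beta=\frac{2s(q+1)}{pq-1},\qquad P=u^{1/\alpha}+v^{1/\beta}.
$$
If $(u,v)$ solves \eqref{eq:sys}, so does $\big(\lambda^\alpha u(a+\lambda\,\cdot),\lambda^\beta v(a+\lambda\,\cdot)\big)$. Under this change $P$ becomes $\lambda P(a+\lambda\,\cdot)$.

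\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:unb}.}
Now $\nu\leq C|z|^{-N-2s}dz$. Let $\zeta=(1+|x|^2)^{-(N+2s)/2}$ and $\zeta_n=\chi(\cdot/n)\,\zeta$, where $\chi$ is a standard cutoff. Splitting the integral in \eqref{eq:L} at $|z|=(1+|x|)/2$ gives $|L\zeta_n|\leq C\zeta$, uniformly in $n\geq1$. We test \eqref{eq:sys} with $\zeta_n$ and let $n\to\infty$. By Jensen's inequality,
$$
\Big(\int v\zeta\Big)^p\leq C\int u\zeta,\qquad\Big(\int u\zeta\Big)^q\leq C\int v\zeta .
$$
Since $pq>1$, both integrals are bounded by a constant which depends only on $L,p,q$. By scaling, every nonnegative solution in $\calL^1_s$ satisfies
\begin{equation}\label{eq:mass}
\int_{B_r}u\,dx\leq Cr^{N-\alpha},\qquad\int_{B_r}v\,dx\leq Cr^{N-\beta}\qquad\textrm{for all }r>0 .
\end{equation}

Suppose that $P\not\equiv0$. We use the doubling argument of \cite{PQS}. For each $k\geq1$ there is a point $a$ such that $P(a)>0$ and $P\leq2P(a)$ on $B(a,k/P(a))$. Indeed, otherwise we could construct a Cauchy sequence along which the continuous function $P$ tends to infinity. After scaling, we obtain solutions $(u_k,v_k)$ with $P_k(0)=1$ and $P_k\leq2$ on $B_k$. The truncations $u_k1_{B_k}$ are uniformly bounded, and
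$$
L(u_k1_{B_k})=v_k^p+F_k\qquad\textrm{in }\calD'(B_{k/2}).
$$
By \eqref{eq:mass}, the error term satisfies
$$
0\leq F_k\leq C\int_{|y|\geq k}u_k(y)\,|y|^{-N-2s}\,dy\leq Ck^{-\alpha-2s}.
$$
The same holds for $v_k$, with $\beta$ in place of $\alpha$. By \eqref{eq:RS}, a subsequence of the truncations converges locally uniformly. By dominated convergence, the limit is a bounded nonnegative solution of \eqref{eq:sys}, and it has $P(0)=1$. This contradicts Theorem \ref{th:int} or Theorem \ref{th:real}. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:open}.}
Suppose that $(\mu_k,p_k,q_k)\to(\mu,p,q)$, and that each of the corresponding systems has a nonzero bounded nonnegative solution $(u_k,v_k)$. After scaling and translating, we may assume that $\sup P_k=1$ and $P_k(0)\geq1/2$. The constant in \eqref{eq:RS} is uniform for large $k$, so a subsequence converges locally uniformly.

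For $\vp\in C_c^\infty(\R^N)$, the map $\theta\mapsto(-\partial_\theta^2)^s\vp$ is continuous from $\Sp$ to $L^1(\R^N)$. Hence $L_k\vp\to L\vp$ in $L^1(\R^N)$. The limit is therefore a nonzero bounded nonnegative solution of \eqref{eq:sys} for $(\mu,p,q)$, which is impossible. \hfill$\square$

\end{document}
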